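# Half-skyrmion and meron pair in spinor condensates: rigorous results at all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove results on the global Gross-Pitaevskii ground state of trapped two-dimensional bosons whose two spin states are coupled by Laguerre-Gauss beams. At every interaction strength $g>0$, a phase with broken rotational symmetry separates the half-skyrmion from the state with two coincident vortices. The direct first-order transition reported for this model therefore does not occur. The vortex state is the ground state exactly when the Rabi frequency $\Omega$ reaches a threshold $\Omega_v$ fixed by a linear radial problem. Just below it, the ground state is a meron pair of size proportional to $(\Omega_v-\Omega)^{1/2}$, unique up to symmetries. At large $g$, the half-skyrmion survives only up to $\Omega\sim g^{-1/2}$, while $\Omega_v\sim g^{1/2}$. Between these scales every ground state has the topology of a meron pair, with a size of order $\Omega^{-1/2}$ uniformly in $g$.

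## I. INTRODUCTION

Light carrying orbital angular momentum can tie the spin of an ultracold atom to its rotation in a trap. This coupling was proposed in Refs. [1–3] and later realized with rubidium [4,5]; see Ref. [6] for a review. One of its attractions is that it places topological spin textures in the ground state of a condensate.

Hu, Miniatura and Grémaud [1] studied a minimal model with two parameters, a Rabi frequency $\Omega$ and an interaction strength $g$. They found three ground states numerically. The first is a half-skyrmion. In the second, which we call the vortex state, the two spin components carry opposite vortices at the trap center. The third, seen at strong interaction, is a meron pair [7] in which these vortices are separated. They also reported a direct first-order transition between the first two states.

Vasić and Balaž [8] later found the vortex state dynamically unstable where it was expected to be the ground state, and pointed to effects beyond mean field. For a related Hamiltonian, without diagonal light shift and with weaker interspecies repulsion, variational and numerical studies found an intermediate phase with broken symmetry [9–11]. Duan, Bidasyuk and Surzhykov [11] identified it as a vortex-antivortex molecule that collapses continuously. These are the closest earlier works. To our knowledge, global minimality has not been proved for any of these interacting states, and the scaling of the phase boundaries with $g$ has not been derived.

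Here we address both questions for the model of Ref. [1], with no ansatz for the ground state and no numerics. The main tool is a convexity identity of the kind used by Seiringer for rotating gases [12]. The idea that a stable vortex is then the unique minimizer appears, for Ginzburg-Landau functionals, in the work of Ignat, Nguyen, Slastikov and Zarnescu [13].

Section II puts the Hamiltonian in real form and describes its eigenstates. Section III A treats arbitrary $g$ and shows that the meron pair exists however weak the interaction. Section III B shows that meron-pair textures also exist however weak the laser coupling, once $g$ is large, and derives the scaling of both boundaries.

## II. MODEL HAMILTONIAN

### A. Setup

In oscillator units, the Hamiltonian of Ref. [1] is

$$H_0=\frac{\mathbf p^2+r^2}{2}+\frac{\Omega^2r^2}{2}\begin{pmatrix}1&e^{-2i\varphi}\\ e^{2i\varphi}&1\end{pmatrix},\qquad \Omega>0. \tag{1}$$

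We trade the spinor $\Phi$ for a complex planar vector field $\mathbf u=\mathbf a+i\mathbf b$, with $\mathbf a$ and $\mathbf b$ real:

$$\Phi_{\uparrow,\downarrow}=\frac{u_x\mp iu_y}{\sqrt2}=e^{\mp i\varphi}\,\frac{u_r\mp iu_\varphi}{\sqrt2}. \tag{2}$$

The density is $n=|\mathbf u|^2$, and the Hamiltonian becomes the real operator

$$H_0\mathbf u=\tfrac12(-\nabla^2+r^2)\mathbf u+\Omega^2\,\mathbf r\,(\mathbf r\cdot\mathbf u). \tag{3}$$

Where $n>0$, the local spin $\mathbf S=\Phi^\dagger\boldsymbol\sigma\Phi/n$ equals $-\hat e_z$ at the zeros of $\Phi_\uparrow$ and $+\hat e_z$ at those of $\Phi_\downarrow$. These points are the meron cores. Since $2\Phi_\uparrow\Phi_\downarrow=\mathbf u\cdot\mathbf u$, a core requires $|\mathbf a|=|\mathbf b|$.

### B. Single-particle eigenstates

$H_0$ commutes with simultaneous rotations of $\mathbf r$ and $\mathbf u$. In the sector of angular momentum $m$,

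$$\mathbf u=e^{im\varphi}(A\hat e_r+iB\hat e_\varphi),\qquad \Phi=\big(Fe^{i(m-1)\varphi},\,-Ge^{i(m+1)\varphi}\big), \tag{4}$$

with radial functions $F,G=(B\pm A)/\sqrt2$. For later use we add a smooth bounded radial potential $W$. We write $h=\frac12(-\nabla^2+r^2)+W$ and call $\lambda_m[W]=\lambda_{-m}[W]$ the lowest eigenvalue of $H_0+W$ in sector $m$. The energy in that sector is

$$\langle F,hF\rangle+\langle G,hG\rangle+\int d^2r\left[\frac{(m-1)^2|F|^2+(m+1)^2|G|^2}{2r^2}+\frac{\Omega^2r^2}{2}|F-G|^2\right]. \tag{5}$$

Replacing $F,G$ by their moduli does not raise it. By the Perron-Frobenius argument, the lowest state of each sector is simple and has $F,G>0$ for $r>0$. The centrifugal term gives $\lambda_1<\lambda_2<\cdots$.

For $m=0$, $A$ and $B$ decouple and the lowest state has $A=0$. Thus $\lambda_0$ is the lowest eigenvalue of $h+1/2r^2$ and does not depend on $\Omega$.

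For $m=1$, the radial equations are

$$(h-\lambda_1+\Omega^2r^2)A=\frac{B-A}{r^2},\qquad (h-\lambda_1)B=\frac{A-B}{r^2}. \tag{6}$$

Replacing $A,B$ by their moduli does not raise the energy either. With the strong maximum principle, this gives $0<A<B$ for $r>0$ and $A(0)=B(0)>0$. Hence $\lambda_1$ increases strictly with $\Omega$. As $\Omega\to0$ it tends to the lowest eigenvalue of $h$. As $\Omega\to\infty$, which forces $A=0$, it tends to that of $h+1/r^2$.

Therefore *$\lambda_1-\lambda_0$ vanishes at exactly one value of $\Omega$, where it changes from negative to positive.* For $W=0$ we write $\lambda_1=\epsilon_1$ and have $\lambda_0=2$. The crossing is then at $\Omega_c$, found numerically to be about $3.35$ [1].

We will repeatedly use the following **monotonicity rule**. Let $(Pk')'=\Sigma(r,k)$ on $r>0$, where $P>0$ and $Pk'\to0$ at both ends. Suppose that $\Sigma$, once positive, stays positive when $r$ and $k$ increase. Then $k'\le0$. Otherwise there would be a point where both $Pk'$ and $(Pk')'$ are positive. Both would remain positive beyond it, and $Pk'$ could not vanish at infinity.

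By Eq. (6), the ratio $z=A/B$ obeys

$$(rB^2z')'=\frac{2B^2}{r}\,(z^2-1+\Omega^2r^4z), \tag{7}$$

so $z$ decreases from $z(0)=1$. Its limit is zero. If it were positive, comparison in Eq. (6) would give $A$ the Gaussian decay of an oscillator of frequency $\sqrt{1+2\Omega^2}$ and $B$ that of frequency $1$, a contradiction. So $S_z=2z/(1+z^2)$ falls monotonically from $1$ to $0$: the $m=1$ state is a half-skyrmion for every $W$.

## III. INTERACTING BOSONS

A ground state is a global minimizer of the Gross-Pitaevskii (GP) energy

$$E[\mathbf u]=\langle\mathbf u,H_0\mathbf u\rangle+\frac g2\int n^2,\qquad \int n=1,\quad g>0. \tag{8}$$

Ground states exist because the energy space embeds compactly in $L^2$ and $L^4$. They are smooth and have Gaussian decay. Uniqueness is always meant up to a global phase.

Let $\mathbf u_*$ be a normalized solution of the GP equation, with density $n_*$ and chemical potential $\mu_*$. Using $E[\mathbf u_*]=\mu_*-\frac g2\int n_*^2$, we find for every normalized $\mathbf u$

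$$E[\mathbf u]-E[\mathbf u_*]=\langle\mathbf u,(H_0+gn_*-\mu_*)\mathbf u\rangle+\frac g2\int(n-n_*)^2. \tag{9}$$

If the operator in the first term is nonnegative, $\mathbf u_*$ is a ground state. Every other ground state then lies in its kernel and has density $n_*$.

Let $\mathbf u_m$ minimize $E$ in sector $m$, with energy $E_m$, density $n_m$ and chemical potential $\mu_m$. Its radial functions $F,G$ are positive, so $\mu_m=\lambda_m[gn_m]$, and Eq. (9) shows that it is unique in its sector. The state $\mathbf u_1$ is the half-skyrmion. The state $\mathbf u_0=f(r)\hat e_\varphi$ is the vortex state; it does not depend on $\Omega$ and has $f'(0)>0$. By Eq. (5), $E_m>E_1$ for $|m|\ge2$.

We define

$$L=H_0+gf^2-\mu_0,\qquad \Lambda(\Omega)=\lambda_1[gf^2]-\mu_0, \tag{10}$$

and let $\Omega_v(g)$ be the unique zero of $\Lambda$. The real and imaginary parts of the corresponding $m=1$ eigenstate are

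$$\mathbf w_1=A\cos\varphi\,\hat e_r-B\sin\varphi\,\hat e_\varphi,\qquad \mathbf w_2=A\sin\varphi\,\hat e_r+B\cos\varphi\,\hat e_\varphi .$$

We normalize them to one. At the origin they equal $B(0)\hat e_x$ and $B(0)\hat e_y$.

### A. Arbitrary interaction strength

#### 1. Case of small $\Omega$

*The only ground states are the half-skyrmion $\mathbf u_1$ and its conjugate if $\mu_1<\lambda_0[gn_1]$. This holds whenever*

$$g\int|\phi_1|^4<2-\epsilon_1\qquad\text{or}\qquad 16\,\Omega^2(1+\Omega^2)\Big(1+\frac g{2\pi}\Big)\le1, \tag{11}$$

*where $\phi_1$ is the normalized single-particle half-skyrmion.*

If $\mu_1<\lambda_0$, the operator $H_0+gn_1-\mu_1$ is nonnegative with kernel spanned by $\mathbf u_1$ and $\bar{\mathbf u}_1$. By Eq. (9), a ground state is a combination $c_+\mathbf u_1+c_-\bar{\mathbf u}_1$ with radial density. Its density contains the term $-4FG\,\mathrm{Re}(c_+\bar c_-e^{2i\varphi})$, so $c_+c_-=0$.

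The first condition in Eq. (11) suffices because $\lambda_0\ge2$ and $\mu_1\le2E_1-\epsilon_1\le\epsilon_1+g\int|\phi_1|^4$.

For the second, suppose $\lambda_0\le\mu_1$. In Eq. (5) with $m=1$ and $W=gn_1$, take $G=0$ and let $F$ be the lowest state of $h+1/2r^2$. This gives

$$\mu_1\le\lambda_0-\tfrac12\langle r^{-2}\rangle+\tfrac12\Omega^2\langle r^2\rangle .$$

Since $\langle r^{-2}\rangle\langle r^2\rangle\ge1$ and $\langle r^2\rangle<2\lambda_0$, it follows that $2\Omega\mu_1>1$. But a spin-polarized Gaussian trial state gives $\mu_1\le2E_1\le2\sqrt{(1+\Omega^2)(1+g/2\pi)}$. Together these contradict the second condition.

#### 2. Case $\Omega\ge\Omega_v$

*The vortex state is the unique ground state for $\Omega\ge\Omega_v$. For $\Omega<\Omega_v$ it is not even a local minimum.*

For $\Omega\ge\Omega_v$, Sec. II B gives $L\ge0$. Every ground state then has density $f^2$ and is a combination of $\mathbf u_0$, $\mathbf w_1$ and $\mathbf w_2$. As $f(0)=0$, the coefficients of $\mathbf w_1$ and $\mathbf w_2$ vanish.

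For any $\Omega$, Eq. (9) also gives

$$E\big[\sqrt{1-s^2}\,\mathbf u_0+is\mathbf w_1\big]-E_0=\Lambda s^2+\frac g2s^4\int\big(|\mathbf w_1|^2-f^2\big)^2 . \tag{12}$$

When $\Omega<\Omega_v$, this is negative for small $s\ne0$.

#### 3. Case $\Omega_h<\Omega<\Omega_v$

Let $\Omega_h(g)$ be the largest coupling at which the half-skyrmion is a ground state. The energy $E_1$ increases strictly with $\Omega$. It is below $E_0$ at small $\Omega$ and, by uniqueness, strictly above $E_0$ at $\Omega_v$. The two energies therefore cross at a single point $\Omega_=<\Omega_v$. For $\Omega_=\le\Omega<\Omega_v$, Eq. (12) gives $\min E<E_0\le E_1$. By continuity,

$$0<\Omega_h(g)<\Omega_=(g)<\Omega_v(g)\qquad\text{for every }g>0. \tag{13}$$

*For $\Omega_h<\Omega<\Omega_v$, no ground state has a definite angular momentum.*

The line $\Omega_=$ is the transition line of Ref. [1]. On it, neither of the two competing states is a ground state. This also accounts for the instability found in Ref. [8] in the region $E_0<E_1$. Imaginary Bogoliubov frequencies are impossible when $L\ge0$, so those parameters lie in the symmetry-broken window.

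At weak interaction the window is narrow. To first order in $g$ and $\Omega-\Omega_c$, with $n_0,n_1$ the single-particle densities and $\epsilon_1'=d\epsilon_1/d\Omega$ at $\Omega_c$,

$$\begin{aligned}\Lambda&=\epsilon_1'(\Omega-\Omega_c)+g\int n_0(n_1-n_0),\\ E_1-E_0&=\Lambda+\frac g2\int(n_1-n_0)^2,\\ \mu_1-\lambda_0[gn_1]&=\Lambda+g\int(n_1-n_0)^2 .\end{aligned} \tag{14}$$

Since $\Omega_h$ lies between the zeros of the last two expressions, we have, up to $O(g^2)$,

$$\frac{g}{2\epsilon_1'}\int(n_1-n_0)^2\le\Omega_v-\Omega_h\le\frac{g}{\epsilon_1'}\int(n_1-n_0)^2 . \tag{15}$$

We now identify the state at the top of the window.

*For each $g>0$ and $\Omega$ sufficiently close below $\Omega_v$, the ground state is unique up to rotation. Each spin component has exactly one zero in the whole plane. The zeros have vorticities $\mp1$ and lie at $(\pm x_m,0)$. To leading order,*

$$x_m\simeq\frac{B(0)}{f'(0)}\sqrt{\frac{\Lambda'\,(\Omega_v-\Omega)}{2\Gamma}},\qquad \min E-E_0\simeq-\frac{\Lambda'^2(\Omega_v-\Omega)^2}{4\Gamma}. \tag{16}$$

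*The state is thus a meron pair, and the transition is of second order.* Here $L$, $B$ and $\mathbf w_1$ are taken at $\Omega_v$, $\Lambda'=2\Omega_v\int|\mathbf r\cdot\mathbf w_1|^2$, and

$$\Gamma=\min_{\mathbf y\ \mathrm{real},\ 2\langle\mathbf u_0,\mathbf y\rangle=-1}\Big[\langle\mathbf y,L\mathbf y\rangle+\frac g2\int\big(2\mathbf u_0\cdot\mathbf y+|\mathbf w_1|^2\big)^2\Big]. \tag{17}$$

**Uniqueness and energy.** By compactness and uniqueness at $\Omega_v$, all ground states converge to $\mathbf u_0$ in the energy norm as $\Omega\to\Omega_v$, once their phase is fixed by $\langle\mathbf u_0,\mathbf u\rangle>0$. Write

$$\mathbf u=c_0\mathbf u_0+\mathbf a_\perp+i\,(s_1\mathbf w_1+s_2\mathbf w_2+\mathbf b_\perp), \tag{18}$$

where $\mathbf a_\perp$ is orthogonal to $\mathbf u_0$, $\mathbf b_\perp$ is orthogonal to $\ker L$, and $c_0$ is fixed by normalization. At $\Omega_v$ the quadratic part of Eq. (9) is

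$$\langle\mathbf a_\perp,L\mathbf a_\perp\rangle+2g\int(\mathbf u_0\cdot\mathbf a_\perp)^2+\langle\mathbf b_\perp,L\mathbf b_\perp\rangle .$$

It is coercive in $(\mathbf a_\perp,\mathbf b_\perp)$. Indeed, $L$ has discrete spectrum, and the azimuthal components $f$, $-B\sin\varphi$, $B\cos\varphi$ of its zero modes are linearly independent.

The implicit function theorem therefore fixes $\mathbf a_\perp$ and $\mathbf b_\perp$ as unique analytic functions of $(s_1,s_2,\Omega)$. With $s^2=s_1^2+s_2^2$, conjugation symmetry and $L\mathbf w_j=0$ give $\mathbf a_\perp=O(s^2)$ and $\mathbf b_\perp=O(s^3+s|\Omega-\Omega_v|)$. By rotational invariance the remaining energy is a function of $s^2$ and $\Omega$. Inserting $\mathbf a=\mathbf u_0+s^2\mathbf y$ in Eq. (9) gives

$$E-E_0=\Lambda'(\Omega-\Omega_v)s^2+\Gamma s^4+s^2\,O\big((|\Omega-\Omega_v|+s^2)^2\big).$$

The minimum in Eq. (17) is attained by the same coercivity. If it were zero, a smooth zero mode $\mathbf y$ would satisfy $2\mathbf u_0\cdot\mathbf y=-|\mathbf w_1|^2$, which fails at the origin. Hence $\Gamma>0$, and there is a unique minimizing value $s^2\simeq\Lambda'(\Omega_v-\Omega)/2\Gamma$.

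**Cores near the center.** Rotate so that $(s_1,s_2)=(s,0)$. The field $\mathbf u_0+is\mathbf w_1$ is invariant, up to a sign, under the reflection $x\to-x$ and under the reflection $y\to-y$ combined with conjugation. By uniqueness, so is $\mathbf u$. Thus $\mathbf a$ and $\mathbf b$ have the parities of $\mathbf u_0$ and $\mathbf w_1$.

Elliptic regularity gives $\mathbf a=\mathbf u_0+O(s^2)$ and $\mathbf b=s\mathbf w_1+O(s^3)$ in $C^2$ on any fixed disc. Each spin component of $\mathbf u_0$ has a single nondegenerate zero, so the same holds for $\mathbf u$ on that disc. On the $x$ axis, $\sqrt2\,\Phi_{\uparrow,\downarrow}=i(b_x\mp a_y)$. The zeros are therefore at $(\pm x_m,0)$ with $x_m\simeq sB(0)/f'(0)$.

**Absence of other cores.** Let $\mu$ be the chemical potential, $h_0=\frac12(-\nabla^2+r^2)-\mu$, and

$$\psi_\pm=r^{\mu-1}e^{-r^2/2}\,(1\mp1/r),\qquad h_0\psi_\pm=\big[\pm r^{-1}+O(r^{-2})\big]\psi_\pm . \tag{19}$$

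Kato's inequality gives $h_0|\mathbf u|\le0$ and $h_0|\mathbf b|\le0$. By the maximum principle, $|\mathbf u|\le C\psi_+$ and $|\mathbf b|\le Cs\psi_+$ beyond a fixed radius $r_0>\sqrt{2\mu}$. Enlarging $r_0$, we then have $(h_0+gn+1/2r^2)\psi_-\le0$ there.

In the part of the first quadrant with $r\ge r_0$, put $d_1=-a_x-c\psi_-\sin\varphi$ and $d_2=a_y-c\psi_-\cos\varphi$. They satisfy

$$(h_0+gn+\Omega^2x^2)d_1\ge\Omega^2xy\,d_2,\qquad (h_0+gn+\Omega^2y^2)d_2\ge\Omega^2xy\,d_1 .$$

By parity, each obeys a Dirichlet or Neumann condition on each axis. For a small fixed $c>0$, both are nonnegative at $r=r_0$. Testing with the negative parts $d_j^-$ gives

$$\int\Big\{\sum_j\Big[\tfrac12|\nabla d_j^-|^2+\big(\tfrac12r^2-\mu+gn\big)(d_j^-)^2\Big]+\Omega^2(xd_1^--yd_2^-)^2\Big\}\le0 .$$

So $d_j\ge0$. By parity, $|\mathbf a|\ge c\psi_->|\mathbf b|$ for all $r\ge r_0$ when $s$ is small. This excludes further cores and completes the proof.

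### B. Strong interaction regime

Let $\eta>0$ be the scalar GP ground state without lasers, with energy $E_s$ and chemical potential $\mu_s$, and let $R_{\rm TF}=\sqrt{2\mu_s}$. We use the known Thomas-Fermi estimates [14]: as $g\to\infty$, $\mu_s\sim\sqrt{g/\pi}$, and the function $p=g\eta^2/\mu_s\le1$ approaches $1-r^2/R_{\rm TF}^2$ uniformly on $r\le R_{\rm TF}$. Fix $\theta\in(0,1)$ and call the disc $r\le\theta R_{\rm TF}$ the bulk.

*There are constants $K$ and $C$, depending only on $\theta$, such that for*

$$Kg^{-1/2}\le\Omega\le g^{1/2}/K \tag{20}$$

*every ground state has the following properties in the bulk.*

1. *The density has no hole: $n\ge\eta^2/2$.*
2. *All zeros of $\Phi_\uparrow$ and $\Phi_\downarrow$ lie in the disc $r\le C\,\Omega^{-1/2}$. Around this disc $\Phi_\uparrow$ winds by $-1$ and $\Phi_\downarrow$ by $+1$, so cores of both polarities exist.*
3. *Cores of opposite polarity are at least $\Omega^{-1/2}/C$ apart.*

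Any fixed $\Omega>0$ satisfies Eq. (20) at large $g$. The growth of the pair with $g$ seen in Ref. [1] is therefore bounded. In physical units, the length $\Omega^{-1/2}$ depends on neither the trap frequency nor the atom number.

In the proof, $c$ and $C$ denote positive constants depending only on $\theta$.

**Energy bound.** Following Lassoued and Mironescu [15], write $\mathbf u=\eta\mathbf v$. Set $\boldsymbol\rho=\Omega^{1/2}\mathbf r$, $\varepsilon^2=\Omega/\mu_s$ and $R=\Omega^{1/2}R_{\rm TF}$. For large $K$, Eq. (20) makes $g$ and $R$ large and $\varepsilon$ small. The computation leading to Eq. (9) gives $E=E_s+(\mu_s/g)\,\mathcal G$, where

$$\mathcal G[\mathbf v]=\int d^2\rho\left[\frac p2|\nabla\mathbf v|^2+p\rho^2|v_r|^2+\frac{p^2}{2\varepsilon^2}(1-|\mathbf v|^2)^2\right]. \tag{21}$$

The constraint is $\int p|\mathbf v|^2=N$, with $N=\int p\ge cR^2$.

The unit field $\sin\beta\,\hat e_\varphi+i\cos\beta\,\hat e_x$, with $\beta=\frac\pi2\min(\rho,1)$, is admissible. Hence a ground state has

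$$\mathcal G\le C+\int_{\rho>2}\frac p{2\rho^2}\le C\sqrt N .$$

For a matching lower bound, let $V=(v_r,v_\varphi)$. On each circle,

$$\oint\big(|\partial_\varphi\mathbf v|^2-|\mathbf v|^2\big)=\oint\big(|\partial_\varphi V|^2+4\,\mathrm{Re}\,\bar v_r\partial_\varphi v_\varphi\big)\ge\oint\big(\tfrac12|\partial_\varphi V|^2-8|v_r|^2\big).$$

For $\rho\ge2$, the negative term is absorbed by a quarter of the Raman energy $p\rho^2|v_r|^2$. In addition,

$$\frac p{2\rho^2}(|\mathbf v|^2-1)\ge-\frac{p^2}{4\varepsilon^2}(1-|\mathbf v|^2)^2-\frac{\varepsilon^2}{4\rho^4}.$$

Subtracting $\int_{\rho>2}p/2\rho^2$ from both bounds leaves

$$\int_{\rho<2}p|\nabla\mathbf v|^2+\int_{\rho>2}p|\nabla V|^2+\int p\rho^2|v_r|^2+\int\frac{p^2}{\varepsilon^2}(1-|\mathbf v|^2)^2\le C . \tag{22}$$

**Continuity.** We adapt Morrey's argument [16] to get a modulus of continuity independent of $\varepsilon$ and $R$. Take $\boldsymbol\rho_0$ in a slightly enlarged bulk and put $d=1+\rho_0$. Let $D_\tau$ be the disc of radius $\tau d$ around $\boldsymbol\rho_0$. We take $\tau\le\tau_0\le1/4$, with $\tau_0(\theta)$ small enough that $p\ge c$ on these discs.

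If $\rho_0<4$, set $Y=(v_x,v_y)$ and $U(Y)=\varepsilon^{-2}(1-|Y|^2)^2$. If $\rho_0\ge4$, set $Y=V$ and add $d^2|Y_1|^2$ to $U$. By Eq. (22),

$$I(\tau)=\int_{D_\tau}\big[|\nabla Y|^2+U(Y)\big]\le C . \tag{23}$$

The integrands of Eqs. (21) and (23) bound each other up to constant factors and a term $C|Y|^2/d^2$. For any field with bounded $I$, this term integrates to at most $C\tau$. We claim that

$$I(\tau)\le C\tau I'(\tau)+C\tau . \tag{24}$$

Let $\vartheta$ be the angle on $\partial D_\tau$, and

$$J=\oint\big[|\partial_\vartheta Y|^2+(\tau d)^2U\big]d\vartheta\le\tau I'(\tau).$$

If $\sqrt{2\pi J}>1/6$, the claim follows from Eq. (23). Otherwise $Y$ varies by at most $\sqrt{2\pi J}\le1/6$ on the circle. Let $Y_0$ be a boundary value at which $U$ is smallest. With $t\in[0,1]$ the scaled radius in $D_\tau$, put $Z=(1-t)Y_0+tY(\vartheta)$ and

$$\tilde Y=\begin{cases}Z,&|Y_0|\le1/3,\\ \big[(1-t)|Y_0|+t|Y(\vartheta)|\big]\,Z/|Z|,&|Y_0|>1/3.\end{cases}$$

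In the first case, $|Y(\vartheta)|$ and $|Z|$ are at most $1/2$. In the second, $|\tilde Y|\le3|Z|$, and $|\tilde Y|$ lies between $|Y_0|$ and $|Y(\vartheta)|$. In both cases $U(\tilde Y)\le CU(Y(\vartheta))$ and $\int|\nabla\tilde Y|^2\le CJ$. So the integral (23) for $\tilde Y$ is at most $CJ$.

Replace $Y$ by $\tilde Y$ in $D_\tau$ and call the result $\tilde{\mathbf v}$. Then $\int p|\tilde{\mathbf v}|^2=(1+\nu)N$, and the Cauchy-Schwarz inequality gives

$$|\nu|\le C\tau d\,\varepsilon/N\le C\tau\varepsilon/\sqrt N .$$

We restore the constraint by dividing by $\sqrt{1+\nu}$. This changes the quadratic terms of $\mathcal G$ by at most $C|\nu|\sqrt N\le C\tau$. It changes the bounded norm $\varepsilon^{-1}\|p(1-|\tilde{\mathbf v}|^2)\|_2$ by at most $C|\nu|\sqrt N/\varepsilon\le C\tau$. Minimality thus gives $\mathcal G[\mathbf v]\le\mathcal G[\tilde{\mathbf v}]+C\tau$, which proves Eq. (24).

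Take the constant in Eq. (24) to be $1/\alpha\ge2$. Then $(\tau^{-\alpha}I)'\ge-\tau^{-\alpha}$, and integration gives $\int_{D_\tau}|\nabla\mathbf v|^2\le C\tau^\alpha$. Morrey's Dirichlet growth theorem [16] converts this bound, valid for all centers, into

$$|\mathbf v(\boldsymbol\rho)-\mathbf v(\boldsymbol\rho_0)|\le C\big(|\boldsymbol\rho-\boldsymbol\rho_0|/d\big)^{\alpha/2} \tag{25}$$

for $\boldsymbol\rho_0$ in the bulk and $|\boldsymbol\rho-\boldsymbol\rho_0|\le cd$.

**Topology.** Suppose $|1-|\mathbf v|^2|\ge1/2$ somewhere in the bulk. By Eq. (25), the last term of Eq. (22) is then at least $c/\varepsilon^2$, which is impossible for large $K$. This proves property 1.

In the same way, $|v_r|\ge1/2$ at a point with $\rho_0\ge4$ makes the third term at least $cd^4$. Hence $|v_r|<1/2<|v_\varphi|$ for $\rho_*\le\rho\le\theta R$, with $\rho_*\le C$. By Eq. (2), neither spin component vanishes in this annulus. Their winding numbers there are $j\mp1$, where $j$ is that of $v_\varphi$. If $j\ne0$, the second term of Eq. (22) is at least $c\ln(\theta R/\rho_*)$, again impossible for large $K$. This proves property 2.

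At two cores of opposite polarity the values of $\mathbf v$ are orthogonal, so they differ by at least $1$ in norm. Equation (25) then gives property 3.

**Phase boundaries.** We finally show that, *for large $g$,*

$$\big[\sqrt{\pi/8}-o(1)\big]\,g^{-1/2}\le\Omega_h(g)\le Kg^{-1/2}, \tag{26}$$

and that *$\Omega_v/\mu_0$ is a nonincreasing function of $g$ with a limit $\kappa>0$, so that*

$$\kappa\,\mu_0(g)\le\Omega_v(g)\le\tfrac12\Omega_c\,\mu_0(g)\ \ \text{for all }g,\qquad \Omega_v\sim\kappa\sqrt{g/\pi}\ \ \text{as }g\to\infty. \tag{27}$$

We begin with Eq. (27). Let $A,B$ describe the $m=1$ zero mode $\mathbf w$ of $L$ at $\Omega_v$, and put $\xi=f/r$. The GP equation and Eq. (6) give

$$(r^3\xi')'=r^3\big[r^2(1+2g\xi^2)-2\mu_0\big]\xi,\qquad \big(rf^2(B/f)'\big)'=\frac{fB}{r}(1-2z). \tag{28}$$

Since $z$ decreases, the monotonicity rule applies to both equations. So $\xi$ and $B/f$ are nonincreasing, and so is $\zeta=|\mathbf w|^2/f^2=(1+z^2)(B/f)^2$.

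Now compare $g$ with a value $0\le\tilde g<g$. Using each vortex as a trial state for the other's mean-field operator gives

$$(g-\tilde g)(\mu_0-\tilde\mu_0)\ge\int(gf^2-\tilde g\tilde f^2)^2>0 .$$

In each problem, measure energies in units of the chemical potential and lengths in units of its inverse square root. Then $L$ becomes

$$-\tfrac12\nabla^2+\mathcal V+(\Omega/\mu_0)^2\,\mathbf r\mathbf r^T,\qquad \mathcal V=\frac{r^2}{2\mu_0^2}+\frac{gf^2}{\mu_0}-1 .$$

The ratio $k=\tilde f/f$ of the rescaled profiles obeys $(rf^2k')'=2rf^2(\tilde{\mathcal V}-\mathcal V)k$, where

$$\tilde{\mathcal V}-\mathcal V=r^2\Big[\frac1{2\tilde\mu_0^2}-\frac1{2\mu_0^2}+\frac{f^2}{r^2}\Big(\frac{\tilde gk^2}{\tilde\mu_0}-\frac g{\mu_0}\Big)\Big]. \tag{29}$$

Because $\tilde\mu_0<\mu_0$ and $f/r$ decreases, the bracket, once positive, stays positive when $r$ and $k$ increase. Hence $k'\le0$.

Choose $\tilde\Omega/\tilde\mu_0=\Omega_v(g)/\mu_0$ and use $k\mathbf w$ as a trial state. An integration by parts gives

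$$\langle k\mathbf w,\tilde L\,k\mathbf w\rangle=\int d^2r\,\Big[\tfrac12k'^2+(\tilde{\mathcal V}-\mathcal V)k^2\Big]f^2\zeta=-\pi\int_0^\infty rf^2\,kk'\zeta'\,dr\le0 . \tag{30}$$

Thus $\tilde\Omega\le\Omega_v(\tilde g)$, which is the claimed monotonicity. At $\tilde g=0$ the ratio equals $\Omega_c/2$.

At large $g$, the vortex state violates property 1, so $\Omega_v>g^{1/2}/K$. Since $\mu_0$ has the Thomas-Fermi asymptotics $\sqrt{g/\pi}$, we get $\kappa>0$. This proves Eq. (27).

The lower bound in Eq. (26) follows from Eq. (11). For the upper bound, note that Eq. (22) needs only bounded $\varepsilon$, so by Eq. (27) it holds up to $\Omega_v$. A half-skyrmion has $|\partial_\varphi V|=|V|$. The second and fourth terms of Eq. (22) then force $\ln R\le C$, that is, $\Omega\le Kg^{-1/2}$ for a suitable $K$.

## IV. CONCLUSION

For the GP model of Ref. [1], we have located the vortex phase exactly and shown that it never borders the half-skyrmion phase at $g>0$. On lowering $\Omega$ it always gives way continuously to a meron pair. The symmetry-broken window has a width of order $g$ at weak interaction. At strong interaction it extends from $\Omega\sim g^{-1/2}$ to $\Omega\sim g^{1/2}$.

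Several questions remain open. We have not identified the ground state in the whole window, nor the order of the transition at $\Omega_h$, which numerics on related models find to be first order [9,11]. In the range (20) we control the net vorticities and the distances between cores, but do not exclude extra cancelling zeros in the central disc. The constants $K$ and $\kappa$ have not been evaluated.

The absence of a direct transition does not rely on $SU(2)$ symmetry. An interspecies coupling $g_{\uparrow\downarrow}\ge g$ adds $\frac14(g_{\uparrow\downarrow}-g)\int|\mathbf M|^2$ to the energy, where $\mathbf M=n(S_x,S_y)$. Equation (9) then holds with the new mean-field operator and an extra nonnegative term $\frac14(g_{\uparrow\downarrow}-g)\int|\mathbf M-\mathbf M_*|^2$. Because $\mathbf M[\mathbf a+i\mathbf b]=\mathbf M[\mathbf a]+\mathbf M[\mathbf b]$, the variation in Eq. (12), with any real field in place of $\mathbf w_1$, shows that this operator is nonnegative whenever $\mathbf u_0$ is a ground state. All ground states then have zero density at the center, which excludes the half-skyrmion. The argument holds for any radial beam profile at Raman resonance, and it covers the $m_F=\pm1$ states of $^{87}$Rb, for which $g_{\uparrow\downarrow}>g$.

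## References

[1] Y.-X. Hu, C. Miniatura and B. Grémaud, arXiv:1410.8634; published as Phys. Rev. A **92**, 033615 (2015). Our comparisons refer to the 2014 preprint.

[2] M. DeMarco and H. Pu, Phys. Rev. A **91**, 033630 (2015).

[3] C. Qu, K. Sun and C. Zhang, Phys. Rev. A **91**, 053630 (2015).

[4] H.-R. Chen *et al.*, Phys. Rev. Lett. **121**, 113204 (2018).

[5] D. Zhang *et al.*, Phys. Rev. Lett. **122**, 110402 (2019).

[6] S.-G. Peng *et al.*, AAPPS Bull. **32**, 36 (2022).

[7] K. Kasamatsu, M. Tsubota and M. Ueda, Phys. Rev. Lett. **93**, 250406 (2004).

[8] I. Vasić and A. Balaž, arXiv:1602.03538.

[9] X.-L. Chen, S.-G. Peng, P. Zou, X.-J. Liu and H. Hu, arXiv:1901.02595.

[10] K.-J. Chen, F. Wu, J. Hu and L. He, arXiv:1911.00255.

[11] Y. Duan, Y. M. Bidasyuk and A. Surzhykov, arXiv:2010.10965.

[12] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

[13] R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, arXiv:1708.05040.

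[14] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006); C. Gallo and D. Pelinovsky, arXiv:0911.3913.

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] C. B. Morrey, *Multiple Integrals in the Calculus of Variations* (Springer, 1966), Theorem 3.5.2.
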